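\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\Om}{\Omega}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bF}{\mathbb F}
\newcommand{\bC}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\fp}{\mathfrak p}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\co}{\colon\,}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remk}[thm]{Remark}
\newtheorem{defin}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\newenvironment{demo}[1][Proof]{\par\noindent{\em #1}. }{\hfill$\square$\par\medskip}
\newenvironment{defn}{\begin{defin}\em}{\end{defin}}
\newenvironment{rem}{\begin{remk}\em}{\end{remk}}
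\numberwithin{equation}{section}

\begin{document}
\title{The Yamabe invariant for high-dimensional\\
manifolds with a given fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Botvinnik and Rosenberg proved that the Yamabe invariant is non-negative
for closed manifolds of dimension $\ge5$ whose fundamental group is finite
with abelian Sylow subgroups, provided that either the universal cover is
non-spin, or the manifold is spin and the group has odd order. We remove
the odd order hypothesis. We also remove the hypothesis on Sylow subgroups,
in all but finitely many dimensions for each group. The latter result holds
for every group with a cocompact classifying space for proper actions.
The main new geometric input is a way of removing divisors from manifolds
with local torus actions. It also shows that the negative part of the
Yamabe invariant of a spin manifold of dimension $\ge 5$ depends only on
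its fundamental class in group homology.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $M$ be a closed manifold of dimension $n\ge3$. By the solution of the
Yamabe problem \cite{Sc}, each conformal class $\mathcal C$ on $M$
contains a metric of constant scalar curvature minimizing the normalized
total scalar curvature. The supremum of these minima,
\[
Y(M)=\sup_{\mathcal C}\ \inf_{g\in\mathcal C}\
\operatorname{vol}_g(M)^{\frac{2-n}{n}}\int_M s_g\,d\operatorname{vol}_g,
\]
is the Yamabe invariant \cite{Kob}. It is positive exactly when $M$ carries
positive scalar curvature, and non-negative exactly when
$\int_M|s_g|^{n/2}$ can be made arbitrarily small.

Petean \cite{P} showed that $Y(M)\ge0$ if $M$ is simply connected and
$n\ge5$. Botvinnik and Rosenberg \cite{BR} extended this to finite
fundamental groups with abelian Sylow subgroups, assuming in the spin case
that the group has odd order. As in their work, we consider manifolds which
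either are spin or have non-spin universal cover. Call these manifolds
\emph{standard}. Our first main result places no condition on the finite
group.

\begin{thm}\label{thm:A}
Let $\pi$ be a finite group, or more generally a group having a cocompact
model for the classifying space $\underline E\pi$ for proper actions. There
is an integer $n_0(\pi)$ such that $Y(M)\ge0$ for every closed connected
standard manifold $M$ with fundamental group $\pi$ and
$\dim M\ge n_0(\pi)$.
\end{thm}

The theorem applies, for example, to word-hyperbolic groups, cocompact
lattices and mapping class groups; see \cite{Lu}. Our second result answers
the question, raised at the end of \cite{BR}, whether the odd order
hypothesis is needed.

\begin{thm}\label{thm:B}
Let $M$ be a closed connected spin manifold of dimension $\ge5$. If
$\pi_1(M)$ is abelian, or is finite with all Sylow subgroups abelian, then
$Y(M)\ge0$.
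\end{thm}

The question was left open because $ko_*(B\pi)$ is hard to compute for
$2$-groups. It turns out that $K$-theory is irrelevant to the problem.

\begin{thm}\label{thm:C}
Let $M$ be a closed connected spin manifold of dimension $n\ge5$, with
arbitrary fundamental group $\pi$. Then $\min\{Y(M),0\}$ depends only on
the image of $[M]$ in $H_n(B\pi;\bZ)$. If this image is zero, and in
particular if $\pi$ has homological dimension less than $n$, then
$Y(M)\ge0$.
\end{thm}

In each case we produce bordisms to manifolds with $\cF$-structures, which
have non-negative Yamabe invariant by Paternain and Petean \cite{PP}. No
homology group of $\pi$ is computed. Instead, a Noetherian argument shows
that the homology of $B\pi$ in high degrees comes from finitely many torus
bundles $Z\to B\times(\CP^\infty)^r$ with $B$ a finite complex. In the base
of such a bundle, every class of high degree is a sum of projective
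bundles, and these have circle actions. To return to $Z$ we cut out
divisors which are invariant under local circle actions. This construction
takes the place of the Toda brackets in \cite{BR}.

Several ingredients have well-known antecedents. The reduction to torus
bundles uses Quillen's method \cite{Q}, and is a version with
$\bZ/p^e$ coefficients of the detection theorem of Henn, Lannes and
Schwartz \cite{HLS}. The passage from bordism to homology follows the work
of Stolz \cite{S1,S2}, Jung (see \cite{RS}) and F\"uhring \cite{F} on
positive scalar curvature, and our relative groups imitate those of Stolz
\cite{S3}. Hanke \cite{H} used manifolds with singularities to handle
non-representable homology classes, and obtained positive scalar curvature
on atoral non-spin manifolds with abelian fundamental group of odd order.
We know of no earlier result on the sign of $Y$ that covers all finite
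groups.

One would like to know that $Y(M)\ge0$ for \emph{every} closed manifold of
dimension $\ge5$ with finite fundamental group. We fall short of this in
two ways. The number $n_0(\pi)$ is not made explicit, and we do not treat
non-spin manifolds with spin universal cover. For infinite groups a
dimension bound depending on $\pi$ is necessary
(Remark~\ref{rem:sharp}).

Section~\ref{sec:red} sets up the bordism groups and carries out the
reduction to torus bundles. Section~\ref{sec:geom} contains the geometric
construction, and Section~\ref{sec:hom} the passage to homology. The main
theorems are proved in Section~\ref{sec:app}.

\section{Topological Reduction Tools}\label{sec:red}

Let $\xi$ stand for $SO$ or $\Spin$. For a real vector bundle $\tau$ over a
space $X$, write $\Om_n(X;\tau)$ for the bordism group of closed
$n$-manifolds $f\co M\to X$ with a $\xi$-structure on $TM\oplus f^*\tau$.
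Write $H_n(X;\tau)$ for integral homology twisted by $w_1(\tau)$. Up to a
shift of degree, these are the reduced groups of the Thom space of $\tau$.

A standard manifold $M$ with fundamental group $\pi$ has a class in
$\Om_n(B\pi;\tau)$. If $M$ is spin we take $\xi=\Spin$ and $\tau=0$.
Otherwise we take $\xi=SO$, and $\tau$ is the real line bundle pulling back
to $\det TM$. Any manifold in this class can be turned into $M$ by
surgeries of codimension $\ge3$, provided $n\ge5$ (see \cite{RS,HJ}). So
the connected sum and surgery estimates of Petean and Yun give the
following.

\begin{thm}[\cite{PY}; cf.\ \cite{BR}]\label{thm:bord}
Let $M$ be closed, connected and standard, of dimension $n\ge5$, and let
$N$ be a closed manifold all of whose components have $Y\ge0$. If
$[M]=[N]$ in $\Om_n(B\pi;\tau)$, then $Y(M)\ge0$. If $[M]=[M']+[N]$ with
$M'$ connected, then $Y(M)\ge\min\{Y(M'),0\}$.
\end{thm}

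\begin{defn}[\cite{CG,PP}]
An \emph{$\cF$-structure} on a compact manifold consists of a finite open
cover $\{U_i\}$, finite Galois coverings $\widetilde U_i\to U_i$, and an
action of a torus of positive dimension on each $\widetilde U_i$. The
action has finite kernel on each component and is normalized by the deck
group. Over each intersection of the $U_i$, the actions are required to
lift to the fiber product of the coverings and to commute there. Fixed
points are allowed. Near a boundary the structure is a product. Two
$\cF$-structures \emph{commute} if their union is an $\cF$-structure.
\end{defn}

Invariant partitions of unity, metrics and collars are obtained by
averaging over one chart at a time. We do not distinguish an
$\cF$-structure from its refinements by invariant open sets. In particular,
near an invariant submanifold we take the charts to be unions of normal
discs. A regular level set of an invariant map inherits an $\cF$-structure,
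since a subtorus acting trivially on it would also act trivially on its
normal bundle.

\begin{thm}[Paternain, Petean \cite{PP}]\label{thm:PP}
A closed manifold of dimension $\ge3$ with an $\cF$-structure has $Y\ge0$.
The $K3$ surface has an $\cF$-structure.
\end{thm}

Homology classes need not be represented by closed manifolds, so we
introduce relative groups.

\begin{defn}
A \emph{cycle} over $(X,\tau)$ is a compact manifold $f\co V\to X$ with a
$\xi$-structure on $TV\oplus f^*\tau$, together with an $\cF$-structure
$\cF$ on $\partial V$ on whose orbits $f$ is constant. A \emph{bordism} of
cycles is a $\xi$-manifold $W$ over $(X,\tau)$ with
$\partial W=V\cup\partial_0W\cup(-V')$. Here $\partial_0W$ carries an
$\cF$-structure extending those on $\partial V$ and $\partial V'$, and the
map to $X$ is constant on its orbits. Let $R_n(X;\tau)$ be the resulting
bordism group.

A cycle is \emph{collapsible} if $V$ has an $\cF$-structure $\cG$ commuting
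with $\cF$ along $\partial V$. We do not require $f$ to be constant on the
orbits of $\cG$. The classes of collapsible cycles form a subgroup
$C_n(X;\tau)\subseteq R_n(X;\tau)$, which is natural in $X$.
\end{defn}

\begin{lemma}\label{lem:R}
{\rm(i)} A closed manifold whose class lies in $C_n(X;\tau)$ is equal in
$\Om_n(X;\tau)$ to a closed manifold with an $\cF$-structure.

{\rm(ii)} If $V$ is collapsible and $f$ is constant on the orbits of $\cG$,
then $[V]=0$ in $R_n(X;\tau)$.
\end{lemma}
\begin{demo}
For (i), let $W$ be a bordism from the given manifold to a collapsible
cycle $V$. Extend both structures slightly across $\partial V$. This gives
an $\cF$-structure on the closed manifold $V\cup\partial_0W$. For (ii),
take $W=V\times[0,1]$ and
$\partial_0W=(\partial V\times[0,1])\cup(V\times1)$.
\end{demo}

Only finitely many compact manifolds are mapped to $X$ at any one time, so
we may treat $X$ and all maps as smooth. Consider a vector bundle pulled
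back along a map which is constant on the orbits of $\cF$. Call a section
\emph{basic} if it is constant along those orbits. Basic sections span
every fiber, so the usual transversality theorems hold for them. Corners
will be rounded without comment.

Let $E\to X$ be a bundle with closed $d$-dimensional fibers, compact
structure group and vertical tangent bundle $T_v$. Let $\sigma$ be a vector
bundle on $E$, with a $\xi$-structure on $T_v+\sigma-\tau$. Pulling back
$E$ defines a \emph{transfer}
\[
\tr_E\co R_n(X;\tau)\longrightarrow R_{n+d}(E;\sigma),
\]
where $\cF$ is lifted so that the map to $E$ is constant on its orbits.
There are corresponding transfers on $\Om$ and on $H$.

We now describe the spaces which will replace $B\pi$.

\begin{defn}
A \emph{model} at the prime $p$ is a principal $T^r$-bundle
\[
q\co Z\longrightarrow B\times(\CP^\infty)^r,\qquad r\ge0,
\]
where $B$ is a finite connected complex and $q$ is given by line bundles
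$\lambda_i=\mu_i^{-1}\otimes\cO_i(p)$. Here $\mu_i$ comes from $B$, and
$\cO_i(1)$ is the hyperplane bundle of the $i$th factor $\CP^\infty$. Thus
$Z\to B$ has fiber $B(\bZ/p)^r$.
\end{defn}

\begin{prop}\label{prop:models}
Let $\pi$ be as in Theorem~\ref{thm:A} and let $\tau$ be a real line bundle
on $B\pi$. There are integers $m,n_1\ge1$ such that $m$ annihilates
$H_n(B\pi;\tau)$ for all $n\ge n_1$. For each prime $p$ dividing $m$ there
are finitely many maps $Z\to B\pi$ such that the images of the groups
$H_n(Z;\tau)_{(p)}$ span $H_n(B\pi;\tau)_{(p)}$ for all $n\ge n_1$. Each
$Z$ is of one of the following kinds.
\begin{enumerate}
\item $Z$ is a model at $p$, and $\tau|_Z$ comes from $B$.
\item $p=2$, $Z=Z'\times\RP^\infty$ with $Z'$ a model, and $\tau|_Z$ is the
tautological line bundle of $\RP^\infty$.
\end{enumerate}
\end{prop}
\begin{demo}
By \cite[Corollary 2.7]{LO} there is an equivariant Hermitian vector bundle
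over $\underline E\pi$, of rank $d$ say, on whose fibers the stabilizers
act faithfully. For finite $\pi$ this is just a faithful representation.
Let $\Phi$ be the quotient of its unitary frame bundle by $\pi$, and let
$T\subset U(d)$ be the diagonal torus. Up to equivariant homotopy, $\Phi$
is a finite $T$-complex with finite isotropy groups. Its Borel construction
$\Phi_T$ is a complex flag bundle over $B\pi$. So
$H_*(\Phi_T;\tau)\to H_*(B\pi;\tau)$ is onto, and we may replace $B\pi$ by
$\Phi_T$.

Filter $\Phi$ by its skeleta. For $n>\dim\Phi/T$, the group
$H_n(\Phi_T;\tau)$ is built from a bounded number of subquotients of
homology groups, in positive degree, of the isotropy groups. It is
therefore annihilated by an integer $m$ independent of $n$. Let $p^e$ be
the $p$-part of $m$. The Bockstein from homology with twisted $\bZ/p^e$
coefficients maps onto $H_n(\Phi_T;\tau)_{(p)}$. So it suffices to find
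maps $Z\to\Phi_T$ which are jointly surjective on homology with these
coefficients, or dually, jointly injective on cohomology.

For a finite $T$-complex $\Phi'$ over $\Phi$, let $h(\Phi')$ be the
cohomology of $\Phi'_T$ with twisted $\bZ/p^e$ coefficients. By the Serre
spectral sequence it is finitely generated over the Noetherian ring
$S=H^*(BT;\bZ/p^e)$. Let $\fp$ be one of the finitely many associated
primes of $h(\Phi)$. The characters $\chi$ of $T$ with $c_1(\chi)\in\fp$
form a group containing all $p$th powers. Hence they are exactly the
characters of $T/A$, for some elementary abelian $p$-group $A\subset T$.

If a subgroup $A'\subset T$ does not contain $A$, then some character is
trivial on $A'$ but not on $A$. Its Chern class lies outside $\fp$ and
annihilates $h(T/A')$. By induction over cells,
$h(\Phi)_\fp\cong h(\Phi^A)_\fp$.

Let $I\subseteq h(\Phi)_\fp$ be the submodule annihilated by $\fp$. It has
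finite length. Choose a basis $\chi_1,\dots,\chi_d$ of the characters of
$T/A$, and put $y=c_1(\chi_1)\in\fp$. By the Gysin sequence, the kernel of
\[
h(\Phi^A)_\fp\longrightarrow
h\bigl(\Phi^A\times S(\chi_1^{\oplus k})\bigr)_\fp
\]
is $y^kh(\Phi^A)_\fp$. By Krull's intersection theorem, this kernel meets
$I$ trivially when $k$ is large. Repeating the argument with
$\chi_2,\dots,\chi_d$, we find $k_1,\dots,k_d$ such that $I$ injects into
$h(\Phi(\fp))_\fp$, where
\[
\Phi(\fp)=\Phi^A\times S(\chi_1^{\oplus k_1})\times\dots\times
S(\chi_d^{\oplus k_d}).
\]
It follows that $\fp$ is not an associated prime of the kernel of
$h(\Phi)\to\prod_{\fp'}h(\Phi(\fp'))$. Any associated prime of this kernel
is one of $h(\Phi)$. So the kernel has none, and is zero.

It remains to identify a component $Z$ of $\Phi(\fp)_T$. The torus $T/A$
acts freely on $\Phi(\fp)$, so $Z$ fibers over a finite connected complex
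$B$ with fiber $BA$. Choose characters $\psi_1,\dots,\psi_r$ of $T$
restricting to a basis of the characters of $A$. They define line bundles
on $Z$ whose $p$th powers come from line bundles $\mu_i$ on $B$. This gives
a map over $B$ from $Z$ to a model, which is an equivalence on fibers and
hence an equivalence.

If $w_1(\tau)$ vanishes on $BA$, it comes from $B$, and we are in the first
case. Otherwise $p=2$, and we choose $\psi_r$ to restrict to $w_1(\tau)$ on
$A$. Let $Z'$ be the model defined by $\psi_1,\dots,\psi_{r-1}$. The
projection to $Z'$ and the classifying map of $\tau$ give a map
$Z\to Z'\times\RP^\infty$, which is again an equivalence on fibers over
$B$.
\end{demo}

\section{Geometric Tools}\label{sec:geom}

\begin{defn}
Let $(N,f,\cF)$ be a cycle over $X$, and let $\lambda_1,\dots,\lambda_r$ be
complex line bundles on $X$. An $\cF$-structure $\cG$ on $N$, commuting
with $\cF$, is \emph{adapted} to the $\lambda_i$ if each $f^*\lambda_i$ is
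a tensor product of line bundles with basic sections, subject to two
conditions. The sections are transverse to zero, and their zero sets are
mutually transverse, both on $N$ and on $\partial N$. Also, each zero set
is $\cG$-invariant.
\end{defn}

We call these zero sets \emph{divisors}. We need tubular neighborhoods
compatible with all of them at once.

\begin{lemma}\label{lem:tube}
Let $D_1,\dots,D_l$ be mutually transverse divisors in a compact manifold
with corners, transverse also to the faces. Let $C$ be the intersection of
some of them. Suppose the $D_j$ are invariant under commuting
$\cF$-structures given on the manifold or on some of its faces. Then $C$
has an equivariant tubular neighborhood in which each $D_j$ containing $C$
is a subbundle, and each other $D_j$ is a union of fibers.
\end{lemma}
\begin{demo}
Germs of tubular neighborhoods correspond naturally to vector fields which
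vanish on $C$ and whose linearization is the Euler field \cite{BLM}. Such
fields, tangent to all the $D_j$ and to all faces, exist locally and form a
convex set. So they can be patched together and averaged. The resulting
tubular neighborhood is equivariant. In it each $D_j$ is invariant under
scaling, and so has the form stated.
\end{demo}

The next lemma uses the familiar smoothing of $z_1z_2=0$. The smoothing
may destroy the given torus actions, but it has a circle symmetry of its
own.

\begin{lemma}\label{lem:smooth}
If $N$ has an $\cF$-structure adapted to $\lambda_1,\dots,\lambda_r$, then
it has one for which each $f^*\lambda_i$ has just one factor.
\end{lemma}
\begin{demo}
It is enough to merge two factors, with sections $s_1,s_2$ and divisors
$D_1,D_2$. Apply Lemma~\ref{lem:tube} to $C=D_1\cap D_2$. The tube lies in
$\nu_1\oplus\nu_2$, where $\nu_a$ is the normal bundle of $D_a$ along $C$.
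An invariant metric and the orientation given by $s_a$ make $\nu_a$ a
Hermitian line bundle, on which $\cF$ and $\cG$ act unitarily. Rescale the
metric, and deform $s_1$ and $s_2$ through basic sections with the same
zero sets. We may then assume that they are the tautological sections
$z_1$ and $z_2$ on the region $|z|\le3$.

Choose a basic section $t$ of $\nu_1\otimes\nu_2$ over $C$, transverse to
zero on $C$ and on its intersections with the boundary and the other
divisors. Let $\kappa$ be a cutoff function, equal to $1$ on $[0,\frac12]$
and to $0$ on $[1,\infty)$. Replace $s_1s_2$ on the tube by the basic
section
\[
s=z_1z_2+\varepsilon\,\kappa(|z|)\,t .
\]
At a zero with $z=0$, this is transverse because $t$ is. At a zero with
$0<|z|\le\frac12$, the derivative along the fiber is onto. The same holds
for $\frac12\le|z|\le1$ if $\varepsilon$ is small, by compactness. The
other divisors are unions of fibers, so the same argument gives
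transversality on each of their intersections.

Keep $\cG$ only on the complement of $\{|z|\le1\}$, where $s=s_1s_2$. On
$\{|z|<2\}$ use the circle action
\[
\theta\cdot(z_1,z_2)=(\theta z_1,\theta^{-1}z_2).
\]
It commutes with $\cF$ and $\cG$, and it preserves $s$ and the other
divisors. So we obtain an adapted $\cF$-structure with one factor fewer.
\end{demo}

The following is our basic geometric result.

\begin{thm}\label{thm:div}
Let $q\co Z\to X$ be the principal $T^r$-bundle of line bundles
$\lambda_1,\dots,\lambda_r$, and let $\rho\in R_n(Z;q^*\tau)$. Suppose
$q_*\rho$ is represented by a cycle $N$, possibly empty, with an
$\cF$-structure adapted to the $\lambda_i$. Then $\rho\in C_n(Z;q^*\tau)$.
\end{thm}
\begin{demo}
Represent $\rho$ by a cycle $V$, and let $W$ be a bordism over $X$ from $V$
to $N$. The map $V\to Z$ amounts to a basic unit section of each
$\lambda_i$ over $V$. By Lemma~\ref{lem:smooth}, each $\lambda_i$ has a
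basic section over $N$, and the zero sets are $\cG$-invariant and mutually
transverse. Extend these sections over $W$, keeping them basic on
$\partial_0W$, so that their zero sets $D_1,\dots,D_r$ are mutually
transverse divisors.

Remove an open tube about $D_1$, chosen as in Lemma~\ref{lem:tube}. The
tube misses $V$, and what remains is a bordism from $V$ to the cycle
\[
N_1=(N\setminus\text{tube})\ \cup\ S(\nu),
\]
where $S(\nu)\to D_1$ is the normal circle bundle. Rotation of the fibers
of $S(\nu)$ commutes with $\cG$ over $D_1\cap N$, and with $\cF$ over
$D_1\cap\partial_0W$. Together with $\cG$ it defines an $\cF$-structure on
$N_1$ which commutes with the one on $\partial N_1$. The divisors
$D_2,\dots,D_r$ meet $S(\nu)$ in unions of fibers. So they meet $N_1$ in
invariant, mutually transverse divisors, and we can repeat the construction
with $D_2$, and so on.

After $r$ steps we have a bordism from $V$ to a collapsible cycle $N_r$,
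and on this bordism none of the sections vanishes. After normalization the
sections lift it to $Z$, extending the given map on $V$. As they are basic,
the lift is constant on the orbits of $\cF$.
\end{demo}

\begin{rem}\label{rem:div}
If $V$ and $N$ are closed and $\partial_0W$ is empty, then $N_r$ is closed,
and equals $V$ in $\Om_n(Z;q^*\tau)$. Suppose also that a map $g\co W\to U$
is constant on the orbits of $\cG$. Every circle action introduced in the
last two proofs moves points within the fibers of an equivariant tube.
Composing $g$ with equivariant maps that shrink these fibers to their
centers changes $g$ by a homotopy relative to $V$. So we may arrange that
$g$ is constant on the orbits of the $\cF$-structure of $N_r$.
\end{rem}

\section{The Homology Theorem}\label{sec:hom}

\begin{thm}\label{thm:hom}
For $\xi=SO$ or $\Spin$ and each prime $p$, there is a natural homomorphism
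\[
j\co H_n(X;\tau)_{(p)}\longrightarrow R_n(X;\tau)_{(p)}
\]
which commutes with transfers and sends the fundamental class of a closed
manifold to the class of that manifold.
\end{thm}

We will construct a bordism theory $\Theta$, with maps $\Om\to\Theta\to H$
and $\Theta\to R$. These will commute with transfers and extend the natural
maps on $\Om$. After localization at $p$, they will have two further
properties:
\begin{enumerate}
\item[(a)] $\Theta_n\to H_n$ is onto;
\item[(b)] its kernel maps to zero in $R_n$.
\end{enumerate}
Then $j$ is defined by lifting to $\Theta$ and mapping to $R$. It is enough
to check (a) and (b) for $\tau=0$ and arbitrary $X$. Indeed, we may apply
this case to the Thom space of $\tau$ and then intersect with the zero
section, which by transversality of basic sections defines a homomorphism
on $R$.

We use two theorems of Stolz about bundles with fiber $\HP^2$ and structure
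group $G=PSp(3)$. Let $\alpha\co M\Spin\to ko$ be the Atiyah--Bott--Shapiro
orientation, and let $\widehat M$ be its fiber.

\begin{thm}[Stolz \cite{S1,S2}]\label{thm:stolz}
Every element in the kernel of $\alpha\co\Om^{\Spin}_*\to ko_*$ is
represented by such a bundle. The transfer
$M\Spin\wedge\Sigma^8BG_+\to M\Spin$ lifts to a map to $\widehat M$ which
is a split surjection of spectra at the prime $2$.
\end{thm}

Let $N_G$ be the normalizer of a maximal torus in $G$. Since
$\chi(G/N_G)=1$, the map $X\times BN_G\to X\times BG$ is onto in every
homology theory \cite{BG}. So up to bordism we may take these bundles to
have structure group $N_G$. The maximal torus then acts along the fibers,
after passing to the covering of the base given by the Weyl group. Thus
\emph{the total space has an $\cF$-structure with orbits in the fibers}.

\medskip
\begin{demo}[Proof of Theorem~\ref{thm:hom} for $p$ odd]
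The rings $\Om^{\Spin}_*$ and $\Om^{SO}_*$ agree at $p$, and are polynomial
on generators $P_i$ of dimension $4i$. Take $P_1=K3$. Since
$\widehat A(K3)=2$, we can take the other $P_i$ to be spin manifolds with
$\widehat A=0$. By Theorems~\ref{thm:PP} and \ref{thm:stolz}, we may assume
that every $P_i$ has an $\cF$-structure.

Let $\Theta$ be $\xi$-bordism with singularities $P_1,P_2,\dots$. By Baas
\cite{Ba}, $\Theta\to H$ is an isomorphism at $p$. A manifold with these
singularities has a boundary made of faces $P_i\times V_i$. The faces meet
along products of the $P_i$, and the map to $X$ is constant on the factors
$P_i$. The $\cF$-structures of the $P_i$ therefore commute and make the
manifold a cycle. The same applies to bordisms, and this defines
$\Theta\to R$.
\end{demo}

\begin{demo}[Proof for $p=2$ and $\xi=SO$]
Take $\Theta=\Om$. By Wall \cite{W}, $MSO_{(2)}$ is a wedge of suspensions
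of $H\bZ_{(2)}$ and $H\bZ/2$, which gives (a).

Decompose $\Om^{SO}_d$ at $2$, for $d>0$, into cyclic groups. Represent each
by a map $g\co L\to MSO$, where $L=S^d$ for an infinite summand and
$L=S^d\cup_2e^{d+1}$ for a summand of order $2$. Multiply these maps by a
section $H\bZ_{(2)}\to MSO_{(2)}$. The resulting maps
$H\bZ_{(2)}\wedge L\to MSO_{(2)}$ give an equivalence from their wedge to
the fiber of $MSO_{(2)}\to H\bZ_{(2)}$. So the kernel in (b) is spanned by
the images of the multiplications
\[
g_*\co\widetilde\Om_*(X_+\wedge L)\to\Om_*(X).
\]

For the infinite summands we can take $g$ to be a product of complex
projective spaces, and then Lemma~\ref{lem:R}(ii) applies. In the other
case, $g$ is represented by a manifold $P$ with a map $\varphi\co P\to S^1$
inducing $w_1(P)$. A class in the source of $g_*$ is represented by a
manifold $V$ over $X$ with a similar map, and its image is the fiber
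product $V\times_{S^1}P$.

The bordism ring of such pairs $(P,\varphi)$ is Wall's algebra
$\mathcal W_*$. It is generated by complex projective spaces, Dold
manifolds, and mapping tori of Dold manifolds \cite{W,St}. Each generator
is a bundle with fiber $\CP^{2s}$, $s\ge1$, whose structure group is
generated by complex conjugation, and $\varphi$ factors through the base.
The subgroup $SO(2)\subset SO(2s+1)$ commutes with conjugation. So we may
choose $P$ to have a circle action which is nontrivial on each component
and preserves $\varphi$. This action passes to $V\times_{S^1}P$, and
Lemma~\ref{lem:R}(ii) gives (b).
\end{demo}

\begin{demo}[Proof for $p=2$ and $\xi=\Spin$]
Let $\cA$ be the mod $2$ Steenrod algebra. In this proof, homology and
cohomology have coefficients in $\bF_2$ unless stated otherwise.

\smallskip\noindent\emph{Step 1: the spectrum $\Theta$.}
Let $Q=S^1\cup_2e^2\cup_\eta e^4$ be the stable complex whose cohomology
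has basis $x$, $\Sq^1x$, $\Sq^2\Sq^1x$. Since $2\eta=0$ and
$\Om_3^{\Spin}=0$, the class $\eta$ extends to a map $u\co Q\to M\Spin$.
The induced map from $ko\wedge Q$ to the connected cover of $ko$ is a
$2$-local equivalence. Indeed, both spectra have cohomology
$\Sigma\cA/\cA\Sq^2$, and the generators correspond.

Define $\Theta$ as the cofiber of the module map induced by $u$. Then
$\alpha$ gives, at $2$, a map of cofiber sequences
\begin{equation}\label{eq:cof}
\begin{array}{ccccc}
M\Spin\wedge Q&\longrightarrow&M\Spin&\longrightarrow&\Theta\\
\downarrow&&\downarrow&&\downarrow\\
ko\wedge Q&\longrightarrow&ko&\longrightarrow&H\bZ .
\end{array}
\end{equation}

\smallskip\noindent\emph{Step 2: the map $\Theta\to R$.}
Choose a compact codimension zero submanifold $U$ of a Euclidean space
which is Spanier--Whitehead dual to $Q$. Then $u$ corresponds to a closed
spin manifold $P\to U$. We claim that $P$ can be chosen to have an
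$\cF$-structure, with the map to $U$ constant on orbits.

The groups $\Om_i^{\Spin^c}$ for $i=1,2,3,4$ are $0$, $\bZ$, $0$, $\bZ^2$.
They are generated by $\CP^1$, $\CP^1\times\CP^1$ and $\CP^2$ with their
complex structures \cite{St}. Since $Q$ has dimension $4$, the classes in
$H^2(Q;\bZ)$ and $H^4(Q;\bZ)$ lift to $\Spin^c$ cobordism. By the
Atiyah--Hirzebruch spectral sequence, every element of $[Q,M\Spin^c]$ is
therefore a sum of multiples of $\CP^1$ and $\CP^2$. Dually, $P$ is
$\Spin^c$ bordant over $U$ to a manifold
\[
(\CP^1\times V_1)\sqcup(\CP^2\times V_2),
\]
whose map to $U$ factors through $V_1\sqcup V_2$.

The determinant bundle on $\CP^k\times V_k$ is
$\cO(1)^{\otimes(k+1)}\otimes\det V_k$. The $k+1$ homogeneous coordinates
and a generic section of $\det V_k$ show that a diagonal circle action on
$\CP^k$ is adapted to it. Now $\Spin^c$ bordism of $U$ is
$\Om^{\Spin}_*(U\times\CP^\infty;\cO(1))$, and the circle bundle of
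$\cO(1)$ over $U\times\CP^\infty$ is homotopy equivalent to $U$. So
Theorem~\ref{thm:div} and Remark~\ref{rem:div} prove the claim.

By Atiyah duality, a suspension of $Q$ is a stable summand of
$U/\partial U$. The Pontryagin--Thom construction thus associates to a
class in $\Theta_n(X)$ a pair $(V,V')$, well defined up to bordism. Here
$V'$ is a compact spin manifold over $X$ with a map
$(V',\partial V')\to(U,\partial U)$ transverse to $P$, and $V$ is a spin
null-bordism over $X$ of $V'\times_UP$. The fiber product inherits an
$\cF$-structure from $P$, and the map to $X$ is constant on its orbits. So
$V$ is a cycle. This defines $\Theta\to R$. It commutes with transfers,
which are given by pulling a bundle back to both $V$ and $V'$.

\smallskip\noindent\emph{Step 3: $\Theta$ is a wedge of
Eilenberg--Mac\,Lane spectra.}
From now on all spectra are localized at $2$. Recall from \cite{ABP} that
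$H_*M\Spin\to H_*ko$ is onto. Its kernel $J=H_*\widehat M$ begins in degree
$8$. Also $H_*ko\to H_*H\bZ$ is injective, so $u$ is zero in homology. By
\eqref{eq:cof}, $H_*\Theta$ is free over $H_*M\Spin$ on classes
$e_0,e_2,e_3,e_5$, indexed by degree, and
\[
H_*\Theta/J\,H_*\Theta\cong H_*H\bZ .
\]

The quotients of the $J$-adic filtration of $H_*\Theta$ are
$(J^i/J^{i+1})\otimes_{H_*ko}H_*H\bZ$. They are modules over $H_*H\bZ$ in
the category of comodules. By the Milnor--Moore argument \cite{MM}, their
duals are induced from the exterior algebra on $Q_0=\Sq^1$. That is, the
duals are sums of suspensions of $\cA$ and $\cA/\cA Q_0$. The filtration is
finite in each degree. So all Margolis homology groups of $H^*\Theta$
vanish, except the one for $Q_0$ (see \cite{Ma}).

Let $\Lambda$ be the $Q_0$-homology of $H_*M\Spin$. It is concentrated in
degrees divisible by $4$ \cite{ABP}. By the Thom isomorphism it is the
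$Q_0$-homology of $H_*B\Spin$, hence a connected Hopf algebra. Its class
$\gamma$ of degree $4$ is primitive, and maps to the polynomial generator
of the $Q_0$-homology $\bF_2[\gamma]$ of $H_*ko$. Therefore $\Lambda$ is
free over $\bF_2[\gamma]$ \cite{MM}.

Below degree $8$, $H_*\Theta$ agrees with $H_*H\bZ$, which is $Q_0$-acyclic
in positive degrees. This forces $Q_0e_3=e_2$ and $Q_0e_5=\gamma e_0$. So
the $Q_0$-homology of $H_*\Theta$ is $\Lambda/\gamma\Lambda$, which lies in
even degrees.

Choosing cycles for a basis of the $Q_0$-homology of $H^*\Theta$ gives a
map to $H^*\Theta$ from a sum of suspensions of $\cA/\cA Q_0$. It is an
isomorphism on all Margolis homology groups. By the theorem of Adams and
Margolis \cite{AM,Ma}, it is a stable equivalence, so $H^*\Theta$ is the
direct sum of this module and a free module. The Bockstein spectral
sequence collapses by evenness, so the generators of the summands
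$\cA/\cA Q_0$ lift to integral classes. The generators of $H^*\Theta$ thus
define an equivalence from $\Theta$ to a wedge of suspensions of $H\bZ$ and
$H\bZ/2$. In particular $\Theta\simeq H\bZ\vee K$, where $K$ is the fiber
of $\Theta\to H\bZ$. This proves (a).

\smallskip\noindent\emph{Step 4: the kernel.}
The transfer for $\HP^2$-bundles gives a map
$\Psi\co\Theta\wedge\Sigma^8BG_+\to K$. We show that $\Psi$ is a split
surjection. Write $K=K'\vee K''$, where $K'$ consists of the summands
$H\bZ$ and $K''$ of the summands $H\bZ/2$.

By Theorem~\ref{thm:stolz}, the image of $\Psi$ in homology is
$J\,H_*\Theta=H_*K$. So the free $\cA$-module $H^*K''$ injects into the
cohomology of the source. By Margolis's splitting theorem \cite{Ma}, the
composite of $\Psi$ with $K\to K''$ has a section.

Theorem~\ref{thm:stolz} also shows that $\widehat M\to K$ factors through
$\Psi$. The $Q_0$-homology of $\widehat M$ is the kernel of
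$\Lambda\to\bF_2[\gamma]$. It lies in even degrees, so it lifts to integral
homology. It maps onto the positive part of $\Lambda/\gamma\Lambda$, which
is the $Q_0$-homology of $K$, and equals the mod $2$ reduction of
$H_*(K;\bZ)/\text{torsion}$. By Nakayama's lemma, $\Psi$ is onto on
integral homology modulo torsion.

The source and target of $\Psi$ admit $H\bZ$-module structures, by Step~3.
So $\Psi$ is also onto on homotopy modulo torsion. Lift the generators of
$\pi_*K'$ modulo torsion, and use the module structure to extend the lifts
to a map $K'\to\Theta\wedge\Sigma^8BG_+$. Together with the section on
$K''$, this gives a map on $K$ whose composite with $\Psi$ is an
isomorphism on the torsion subgroup of $\pi_*K$ and on the quotient by it.
The composite is therefore an equivalence.

Thus every class in the kernel of $\Theta_n(X)\to H_n(X;\bZ)$ is the
transfer of a class in $\Theta_{n-8}(X\times BG)$, and hence of one in
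$\Theta_{n-8}(X\times BN_G)$. Its image in $R_n(X)$ is an $\HP^2$-bundle
over a cycle, with an $\cF$-structure along the fibers.
Lemma~\ref{lem:R}(ii) gives (b).
\end{demo}

\section{Applications to the Sign of the Yamabe Invariant}\label{sec:app}

An element of an abelian group is zero if it is zero at every prime. So
Theorem~\ref{thm:hom}, Lemma~\ref{lem:R}(i), and Theorems~\ref{thm:PP} and
\ref{thm:bord} combine to give a criterion.

\begin{prop}\label{prop:crit}
Let $M$ be closed, connected and standard, of dimension $n\ge5$, with class
$z\in H_n(B\pi;\tau)$. If $j(z)\in C_n(B\pi;\tau)_{(p)}$ for every prime
$p$, then $Y(M)\ge0$.
\end{prop}

\begin{demo}[Proof of Theorem~\ref{thm:C}]
The case $z=0$ follows from Proposition~\ref{prop:crit}. Suppose that $M$
and $M'$ are spin, have fundamental group $\pi$, and have the same class in
$H_n(B\pi;\bZ)$. By Theorem~\ref{thm:hom}, $[M]-[M']$ is zero in
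$R_n(B\pi)$. So it is represented in $\Om_n^{\Spin}(B\pi)$ by a closed
manifold with an $\cF$-structure. Theorems~\ref{thm:PP} and \ref{thm:bord}
give $Y(M)\ge\min\{Y(M'),0\}$, and the roles of $M$ and $M'$ can be
exchanged.
\end{demo}

\begin{demo}[Proof of Theorem~\ref{thm:B}]
Let $A=\bZ^a\times\bZ/m_1\times\dots\times\bZ/m_s$. Then $BA$ is a
principal torus bundle $q\co BA\to(\CP^\infty)^s$, given by the line
bundles $\cO_i(m_i)$ and by $a$ trivial bundles. Every cohomology class of
positive degree on the base pulls back to a torsion class, and the base has
torsion-free homology. So $q_*$ is zero on $H_n(BA;\bZ)$ for $n>0$.

Hence $q_*j(z)=j(q_*z)=0$ for all $z\in H_n(BA;\bZ)_{(p)}$. Apply
Theorem~\ref{thm:div}, with $N$ empty, to a multiple of $j(z)$ by an
integer prime to $p$. We find that $j(z)\in C_n(BA)_{(p)}$. This settles
the abelian case, by Proposition~\ref{prop:crit}.

If $\pi$ is finite, every class in $H_n(B\pi;\bZ)_{(p)}$ comes from a Sylow
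$p$-subgroup. The second case follows, since $j$ and $C_n$ are natural.
\end{demo}

For Theorem~\ref{thm:A} we must treat the spaces in
Proposition~\ref{prop:models}.

\begin{prop}\label{prop:large}
Let $(Z,\tau)$ be of either kind in Proposition~\ref{prop:models}. Assume
that $\xi=SO$, or that $\xi=\Spin$ and $\tau$ is trivial. Then for all
sufficiently large $n$, the map $j$ sends $H_n(Z;\tau)_{(p)}$ into
$C_n(Z;\tau)_{(p)}$.
\end{prop}
\begin{demo}
First let $Z$ be a model, with $\tau$ coming from $B$. Put
$X=B\times(\CP^\infty)^r$, and let $\beta_k$ generate
$H_{2k}(\CP^\infty)$. Let $k_0$ be the least odd integer $\ge p$, and
suppose
\[
n>\dim B+2r(k_0-1).
\]
Then $H_n(X;\tau)$ is spanned by products
$b\times\beta_{k_1}\times\dots\times\beta_{k_r}$ in which some
$k_i\ge k_0$.

We express such a product as a transfer. For ease of notation take $i=1$,
and write $X=X'\times\CP^\infty$. Let $\ell$ be the hyperplane bundle on
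$\CP^1$. For odd $k\ge k_0$, consider
\[
E=\mathbb P(\ell\oplus\bC^k)\longrightarrow X'\times\CP^1 .
\]
Let $g\co E\to X$ be given by the projection to $X'$ and the fiberwise
hyperplane bundle $\cO(1)$. We have $c_1(T_v)=c_1(\ell)+(k+1)c_1(\cO(1))$,
and $k+1$ is even. So $T_v-\ell$ is spin, and $\tr_E$ is defined from the
twist $\tau\oplus\ell$ to the twist $\tau$. For $y\in H_*(X';\tau)$,
\[
g_*\tr_E(y\times[\mathrm{pt}])=y\times\beta_k,\qquad
g_*\tr_E(y\times[\CP^1])=\pm\,y\times\beta_{k+1}.
\]
Letting $k$ and $i$ vary, we see that $H_n(X;\tau)$ is spanned by classes
of the form $g_*\tr_E(y')$.

Let $z\in H_n(Z;\tau)_{(p)}$. Since $j$ commutes with maps and transfers,
$q_*j(z)$ is a sum of classes $g_*\tr_Ej(y')$. After multiplying $z$ by an
integer prime to $p$, we may therefore assume that $j(z)$ comes from a
class $\rho\in R_n(Z;\tau)$ such that $q_*\rho$ is represented by a
disjoint union of bundles $\mathbb P(\ell\oplus\bC^k)\to V$ over cycles
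$V$.

On such a bundle (again with $i=1$), let the circle act by scalars on
$\ell$. The line bundles $\mu_1^{-1},\lambda_2,\dots,\lambda_r$ come from
$V$, and we give them generic basic sections there. We have
$\lambda_1=\mu_1^{-1}\otimes\cO(1)^{\otimes p}$. As sections of the $p$
factors $\cO(1)$ we take the first $p$ coordinates of $\bC^k$, which is
possible because $k\ge p$. All the resulting divisors are invariant and
mutually transverse. So the circle action is adapted to
$\lambda_1,\dots,\lambda_r$, and Theorem~\ref{thm:div} gives
$\rho\in C_n(Z;\tau)$.

Now let $Z=Z'\times\RP^\infty$, so that $\xi=SO$ and $p=2$. The twisted
cellular chain complex of $\RP^\infty$ is the sum over $k\ge0$ of the
complexes $\bZ\xrightarrow{2}\bZ$ in degrees $2k+1$ and $2k$. The summand
with $k=0$ is the twisted chain complex of $\RP^1$. Let
$\RP^1\times\RP^{2k}\to\RP^\infty$ classify the tensor product of the
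tautological bundles. Multiplication by the twisted fundamental classes
$[\RP^{2k}]$ then gives a quasi-isomorphism from a sum of shifted copies of
the chain complex of $\RP^1$ to that of $\RP^\infty$. Tensoring with the
chains of $Z'$, we obtain
\[
H_n(Z;\tau)=\bigoplus_{k\ge0}
H_{n-2k}(Z'\times\RP^1;\tau)\times[\RP^{2k}].
\]
For $k\ge1$, the map $j$ sends the $k$th summand to products of cycles with
$\RP^{2k}$. These are collapsible, because $\RP^{2k}$ has a circle action.
The summand with $k=0$ comes from $Z'\times\RP^1$. This is a model over
$B\times\RP^1$ whose twist comes from the base, so the first part of the
proof applies to it.
\end{demo}

\begin{demo}[Proof of Theorem~\ref{thm:A}]
The group $\pi$ is finitely generated, so there are only finitely many real
line bundles $\tau$ on $B\pi$. For each of them,
Proposition~\ref{prop:models} gives integers $m$ and $n_1$, and finitely
many spaces $Z$ for each prime dividing $m$. Choose $n_0(\pi)\ge5$ larger
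than all the $n_1$, and so large that Proposition~\ref{prop:large} holds
for all these $Z$ when $n\ge n_0(\pi)$.

Let $z\in H_n(B\pi;\tau)$ be the class of $M$, with $n\ge n_0(\pi)$. If $p$
does not divide $m$, then $z$ vanishes at $p$. If $p$ divides $m$, then at
$p$ the class $z$ is a sum of images of classes on the spaces $Z$. In
either case $j(z)\in C_n(B\pi;\tau)_{(p)}$, and Proposition~\ref{prop:crit}
gives $Y(M)\ge0$.
\end{demo}

\begin{rem}\label{rem:sharp}
A recent preprint \cite{OA}, which we have not used above, proves Gromov's
integral inequality bounding simplicial volume by scalar curvature. It
implies that manifolds with positive simplicial volume have $Y<0$. Granting
this, closed hyperbolic manifolds show that $n_0(\pi)$ in
Theorem~\ref{thm:A} cannot be independent of $\pi$.

Nor can Theorem~\ref{thm:A} be extended to all finitely presented groups.
In Thompson's group $T$, every power of the Euler class is bounded and
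rationally nonzero \cite{GS}. By surgery, $T$ is therefore the fundamental
group of a closed spin manifold with positive simplicial volume in every
even dimension $\ge6$.
\end{rem}

\begin{prob}
Can one take $n_0(\pi)=5$ for every finite group $\pi$? Our argument says
nothing about the classes of low degree carried by the bases of the models.
\end{prob}

\begin{prob}
Does Theorem~\ref{thm:A} hold for non-spin manifolds with spin universal
cover? In that case $w_2$ need not extend from a model $Z$ to
$B\times(\CP^\infty)^r$.
\end{prob}

\begin{prob}
For finite $\pi$, does every manifold of sufficiently large dimension with
fundamental group $\pi$ and non-spin universal cover admit positive scalar
curvature? The circle bundles introduced in Theorem~\ref{thm:div} can be
collapsed, but need not have positive scalar curvature.
\end{prob}

\end{document}
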